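\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,physics,hyperref}

\title{Optimal Survival in Positronium Laser Deceleration and Cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytically how many ortho-positronium (Ps) atoms can survive laser deceleration and cooling on the $1^3\mathrm S$--$2^3\mathrm P$ transition. Recent simulations of a $9$~K beam in one and two dimensions reach $1$~K with up to $79.5\%$ of the atoms, and a lowest temperature of $0.22$~K. Keeping all twelve Zeeman states and quantized motion, we construct a scheme in which every spontaneous photon contracts the momentum by a fixed factor. In the limit of short, strong pulses it is exactly solvable. It stops the same beam and cools it in one dimension to $31$~mK in $38$~ns with $87\%$ survival. In three dimensions it cools a $300$~K gas below $1$~K with $80.7\%$ survival, and we prove that no plane-wave scheme on this transition exceeds $87\%$ for extended clouds. The best possible yield scales as $(T/T_0)^{0.0303}$ up to a logarithmic factor, and we determine the exponent exactly. As the short-pulse limit ignores photoionization, we also give an explicit one-dimensional sequence for spin-polarized atoms which includes it. With $23$ pulses and $9$~mJ/cm$^2$ it brings half of the $9$~K beam to rest at less than $0.20$~K in $52$~ns.
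\end{abstract}

\section{Introduction}

Cold positronium (Ps) is wanted for precision tests of bound-state QED and as a route to a Bose--Einstein condensate containing antimatter. Its triplet ground state annihilates after $142$~ns, so every cooling scheme trades temperature against atom number.

Doppler cooling at $243$~nm was proposed in 1988~\cite{liang}, later modelled in detail~\cite{zimmer}, and demonstrated in one dimension in 2024~\cite{aegis,shu24}. A recent quantum simulation of one-dimensional chirp cooling finds sub-recoil peaks~\cite{shu26}. Its $100$~ns sweep addresses about $\pm8\hbar k$, a fifth of a $300$~K distribution. Mendei and Ritsch~\cite{mendei} treat a whole decelerated beam semi-classically and optimize temperature and survival by parameter scans. They reach $1$~K with $69\%$ of the atoms in one dimension, and with $79.5\%$ in a two-dimensional ladder model. Their coldest runs reach $0.22$~K and end with about $40\%$ of the atoms.

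Coherent pulses can remove many photon momenta per spontaneous emission. Freegarde and Segal proposed algorithmic cooling on this basis~\cite{freegarde}, and a fixed energy reduction per cycle has been demonstrated with a trapped ion~\cite{deneeve}. Closest to our work, Malamant et al.~\cite{malamant} compress the momentum distribution of two-level Ps in one dimension with pulse trains, and suggest using more levels. Their simulation reaches about $22$~K from $300$~K. Atoms which have not decayed are heated by the next train, so each cycle needs a wait of about four $2\mathrm P$ lifetimes, spent mostly in the annihilating state. On the side of limits, laser fields alone cannot change the spectrum of the density matrix~\cite{ketterle,tannor,chaneliere}.

Our aim is to optimize survival over all pulse sequences. We give a scheme which needs no wait for complete decay, and a matching bound which includes both spontaneous emission and annihilation. To our knowledge neither was known.

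Section~\ref{methods} introduces the model and derives the schemes and the inequality behind the bound. Section~\ref{results} gives temperatures and yields, and section~\ref{discussion} discusses their practical limits. All our numbers are evaluations of closed formulas.

\section{Model and Methods}\label{methods}

\subsection{The Ps atom in plane-wave laser fields}

We set $\hbar=m=k=1$. The unit of time is then $25.8$~ps and the unit of temperature is $T_*=(\hbar k)^2/mk_B=0.2956$~K. The $2\mathrm P$ decay rate is $\Gamma=0.0081$, corresponding to $3.19$~ns, and the annihilation rate is $\gamma_a=0.0225\,\Gamma$.

The twelve internal states are products of the spin triplet and four orbitals: $\ket0=1\mathrm S$ and $\ket1,\ket2,\ket3=2\mathrm P_{x,y,z}$. Let $\Pi_g$ and $\Pi_e$ project on $1\mathrm S$ and $2\mathrm P$. The density matrix of the non-annihilated atoms obeys
\begin{equation}\label{master}
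\dot\rho=-i\left[\tfrac12\vb p^2+H_{\rm fs}+V(t),\rho\right]-\tfrac12\{\Gamma\Pi_e+\gamma_a\Pi_g,\rho\}+\Gamma\int J\rho J^\dagger\,\dd\mu .
\end{equation}
Here $H_{\rm fs}$ is the $2\mathrm P$ fine structure. The operator $J=e^{-i\vb n\cdot\vb r}\ketbra{0}{\epsilon}$ describes emission in direction $\vb n$ with polarization $\epsilon\perp\vb n$, and $\dd\mu=\frac{3}{8\pi}\dd\vb n\sum_\epsilon$. Hence
\begin{equation}\label{sums}
\int J^\dagger J\,\dd\mu=\Pi_e,\qquad \int JJ^\dagger\,\dd\mu=3\Pi_g .
\end{equation}
Each laser beam contributes $\frac12\Omega(t)e^{i\vb n\cdot\vb r}\ketbra{\epsilon}{0}+\mathrm{H.c.}$ to $V$. This is the Zeeman-manifold model of~\cite{mendei} with quantized motion. As there, we neglect the light travel time across the cloud and, until subsection~\ref{pulses}, photoionization.

A \emph{protocol} is a finite sequence of pulses of bounded amplitude and duration. It may be drawn at random for each bunch, in which case we average over the draw. Suppose $D$ momentum components $\vb p_\parallel$ are to be cooled. Let $\varrho$ be the final momentum density, normalized to the initial atom number. The protocol \emph{delivers} yield $Y$ at temperature $T$ if some component $0\le h\le\varrho$ satisfies
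\begin{equation}\label{deliver}
\int h\ge Y,\qquad \int \vb p_\parallel^2\,h\le D\,\frac{T}{T_*}\int h .
\end{equation}
For $h=\varrho$ this is the kinetic temperature of~\cite{mendei}, except that a remaining mean velocity counts as heat. Unless stated otherwise, we require~\eqref{deliver} for every initial $1\mathrm S$ state with the given momentum density $\varrho_0$. A protocol thus cannot rely on the spin state or on the expansion of a small cloud.

\subsection{Rearranging momenta with short pulses}\label{control}

Divide momentum space into a cubic grid, and call a pair (orbital, cube) a \emph{cell}.

\medskip\noindent\textbf{Lemma 1.} \emph{Take a permutation of finitely many cells, an integrable function $F$ and $\varepsilon>0$. There is a pulse sequence shorter than $\varepsilon$ which performs the permutation, up to phases, with trace-norm error below $\varepsilon$ on all states of momentum density at most $F$.}

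\medskip\noindent\emph{Proof.} Fine structure and dissipation are bounded terms in~\eqref{master}. Their effect vanishes with the duration of the sequence, whatever the fields, so we drop them.

Call a unitary \emph{fast} if it can be approximated as in the lemma for every $F$. All unitaries below are finite sums $\sum_{\vb K}e^{i\vb K\cdot\vb r}A_{\vb K}(\vb p)$ with bounded matrices $A_{\vb K}$. They turn a density bound $F$ into another integrable bound, so their products are fast if the factors are. By dominated convergence, fastness also survives bounded, almost-everywhere limits of the $A_{\vb K}$. Write $Z_{ab}=\ketbra aa-\ketbra bb$.

(i) A pulse of area $\theta$, polarization $j$ and vanishing duration gives the fast unitary
\[
\exp\left[-\tfrac{i\theta}{2}\left(e^{i\varphi+i\vb n\cdot\vb r}\ketbra j0+\mathrm{H.c.}\right)\right].
\]
Two $\pi$ pulses with directions $\vb n,\vb n'$ and phases $0,\pi$ give $e^{i(\vb n'-\vb n)\cdot\vb rZ_{j0}}$. By repetition the kick $e^{i\vb K\cdot\vb rZ_{j0}}$ is fast for every $\vb K$ perpendicular to axis $j$.

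(ii) Conjugating the pulse with $e^{-i\vb n\cdot\vb rZ_{j0}/2}$ removes its factor $e^{i\vb n\cdot\vb r}$. The resulting rotations for $j=1,2,3$ generate all constant $SU(4)$ transformations of the orbitals. Conjugating the kicks with these and multiplying gives $e^{i\vb K\cdot\vb rZ_{ab}}$ for all $\vb K,a,b$.

(iii) Let $Z=Z_{ab}\pm Z_{a'b'}$ with four distinct indices, so that $Z^2=1$. Following a device from small-time quantum control~\cite{beauchard}, enclose a short free flight between two large kicks:
\begin{equation}
e^{-iN\vb K\cdot\vb rZ}\,e^{-i\vb p^2/2N}\,e^{iN\vb K\cdot\vb rZ}=e^{-iN\vb K^2/2}\,e^{-i\vb p^2/2N}\,e^{-i\vb K\cdot\vb pZ}.
\end{equation}
The first factor is a global phase and the second tends to $1$ as $N\to\infty$. Multiplying the two sign choices shows that all $e^{i\vb K\cdot\vb pZ_{ab}}$ are fast.

(iv) Conjugating a constant rotation with these gives
\[
\exp\left[-i\left(g(\vb p)\ketbra ab+\mathrm{H.c.}\right)\right],\qquad g\propto e^{i\vb K\cdot\vb p}.
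\]
The Trotter formula, applied at each $\vb p$, extends this to every trigonometric polynomial $g$, as in ensemble control~\cite{li}. Such polynomials approximate $\pi/2$ times the indicator function of any cube $C$ almost everywhere. In that limit the unitary exchanges $(a,C)$ with $(b,C)$ and does nothing else.

(v) Conjugation with $e^{i\vb K\cdot\vb rZ_{ba}/2}$ turns this into the exchange of $(a,C-\vb K/2)$ with $(b,C+\vb K/2)$. These exchanges generate all finite permutations of cells. \hfill$\square$

\subsection{Cascade cooling on the full Zeeman manifold}\label{cascade}

We keep $1\mathrm S$ atoms of momentum $\vb P$ in rapid exchange with $2\mathrm P$ atoms of momentum $c\vb P$, where $0<c<1$. Each decay then leaves a $1\mathrm S$ atom near $c\vb P$, and the process repeats. Here and below, scale factors act only on the $D$ cooled components. Put
\begin{equation}
v=c^D,\qquad f=\frac{3v}{1+3v}.
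\end{equation}
Give each atom the \emph{nominal momentum} $\vb P=\vb p$ in $1\mathrm S$ and $\vb P=\vb p/c$ in $2\mathrm P$. Divide $\vb P$-space into small cubes $B$. The atoms with $\vb P\in B$ occupy the set
\[
S_B=\big(\{0\}\times B\big)\cup\big(\{1,2,3\}\times cB\big).
\]
These sets are disjoint. Each has volume $(1+3v)|B|$, of which the fraction $f$ belongs to $2\mathrm P$. With $\bar{\vb p}$ the initial mean momentum, the protocol has three parts:
\begin{enumerate}
\item \emph{Loading.} Move the $1\mathrm S$ atoms in $\bar{\vb p}+(1+3v)^{1/D}B$ into $S_B$.
\item \emph{Mixing.} At intervals $\tau$, permute the cells of each $S_B$ uniformly at random and give each orbital a random sign.
\item \emph{Unloading.} At time $t$, move $S_B$ into $\{0,1,2,3\}\times[(1+3v)/4]^{1/D}B$.
\end{enumerate}

All three moves preserve volume. To realize them by cells, approximate the parameters by rational numbers, rounding the loading factor down and the unloading factor up. All sets are then unions of cells of one fine grid, and each move can be made injective. We treat finitely many cubes, which miss an arbitrarily small probability. Each move then extends to a finite permutation.

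Lemma~1 therefore applies, with step (ii) supplying the signs. It applies at every step with the same sequence for all initial states. Indeed, free decay turns a density bound $F$ into $F$ plus $\frac32$ times its average over unit displacements, which is again integrable. The errors of the finitely many steps add.

After a mixing step an atom is in each $2\mathrm P$ orbital with probability $f/3$, whatever its history. Its nominal momentum has changed by at most the diameter of $B$. The random signs remove orbital coherences, so the emission is isotropic. During the next interval the atom annihilates with probability $(1-f)\gamma_a\tau$, or emits with probability $f\Gamma\tau$. The corrections, including those from fine structure, are $O(\tau^2)$.

Let first the cubes and then $\tau$ shrink to zero. The nominal momentum converges in distribution to a process with loss rate $(1-f)\gamma_a$ and jumps
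\begin{equation}\label{jump}
\vb P\longrightarrow c\vb P-\vb n\qquad\text{at rate } f\Gamma ,
\end{equation}
where $\vb n$ is an isotropic unit vector. The uncooled components receive only this recoil. Since the loss is independent of $\vb P$, the mean square $U$ per cooled component of the survivors obeys
\[
\dot U=f\Gamma\left[-(1-c^2)U+\tfrac13\right].
\]
Weak convergence of the momentum distribution suffices for~\eqref{deliver} if an arbitrarily small tail is left out of $h$. Including the loading and unloading factors gives our first result.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\varrho_0$ have any mean and an average variance $T_0/T_*$ per cooled component. For every $t\ge0$ and $\varepsilon>0$, a protocol shorter than $t+\varepsilon$ delivers yield $Y(t)-\varepsilon$ at temperature $T(t)+\varepsilon$, where}
\begin{equation}\label{solution}
\begin{aligned}
Y(t)&=e^{-(1-f)\gamma_at},\\
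T(t)&=T_\infty+\left(4^{-2/D}T_0-T_\infty\right)e^{-f(1-c^2)\Gamma t},\qquad
T_\infty=\frac{T_*}{3(1-c^2)}\left(\frac{1+3v}{4}\right)^{2/D}.
\end{aligned}
\end{equation}
\emph{As $\varepsilon\to0$ the component $h$ contains all surviving atoms.}

\subsection{A limit set by annihilation}

Define $\alpha$ and $q$ by
\begin{equation}\label{alpha}
\alpha(1-\alpha)^{1/\alpha-1}=\frac{\gamma_a}{3\Gamma},\qquad q=\frac1{1-\alpha}.
\end{equation}
For Ps this gives $\alpha=0.02018$. Traces of powers of $\rho$ are a known measure of cooling~\cite{tannor}. At the particular power $q$, emission cannot outweigh annihilation.

\medskip\noindent\textbf{Lemma 2.} \emph{For any laser fields, $\Tr\rho^q$ never increases.}

\medskip\noindent\emph{Proof.} Pass to the interaction picture of the Hamiltonian, which leaves $\Tr\rho^q$ unchanged. Let $\ket i$ be a complete eigenbasis of $\rho$ with eigenvalues $\lambda_i$, and put $W_{ij}=\Gamma\int|\mel iJj|^2\dd\mu$. By~\eqref{sums},
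\[
\sum_iW_{ij}=\Gamma\mel j{\Pi_e}j,\qquad \sum_jW_{ij}=3\Gamma\mel i{\Pi_g}i .
\]
Therefore
\begin{equation}
\frac1q\dv{t}\Tr\rho^q=\sum_{i,j}W_{ij}\left[\lambda_i^{q-1}\lambda_j-\lambda_j^q-\frac{\gamma_a}{3\Gamma}\lambda_i^q\right].
\end{equation}
The maximum of $y-y^q$ over $y\ge0$ is $\alpha(1-\alpha)^{1/\alpha-1}=\gamma_a/3\Gamma$. Taking $y=\lambda_j/\lambda_i$ shows that no bracket is positive. For $\lambda_i=0$ this is immediate. \hfill$\square$

\subsection{Folding with explicit pulses}\label{pulses}

Lemma~1 does not limit the pulse energy. For a result at finite energy we use the folding step of~\cite{malamant}, and replace its idealized velocity selection by an explicit pulse.

Here we assume atoms in the stretched state $M=+1$ along $x$, as in the effective ladder model of~\cite{mendei}. Then $\sigma^+$ beams along $\pm x$ drive a closed two-level system. The recoil $u$ along $x$ has density $\frac38(1+u^2)$ on $[-1,1]$, with $\langle u^2\rangle=\frac25$ and $\langle u^4\rangle=\frac9{35}$.

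We add photoionization of $2\mathrm P$ with cross section $2.6\times10^{-18}$~cm$^2$~\cite{malamant}. A photon flux $\Phi$ gives $|\Omega|^2=3\lambda^2\Gamma\Phi/2\pi$, so the ionization rate is $\kappa|\Omega|^2$ with $\kappa<1.2\times10^{-6}$.

Every pulse gets an independent random phase. Averaging removes the optical coherences between pulses, and a running wave couples only pairs of momenta. The populations therefore form a Markov chain. We keep only histories without a quantum jump during the pulse trains.

Let $\psi(t)$ be the lossless solution for an untruncated pulse, and let $\mathcal R=(\Gamma+\kappa|\Omega|^2)\Pi_e+\gamma_a\Pi_g$. By Duhamel's formula the true no-jump state differs from $\psi$ by at most $\zeta/2$ in norm, where
\begin{equation}\label{duhamel}
\zeta=\int_{\rm kept}\|\mathcal R\psi\|\,\dd t+\int_{\rm cut}|\Omega|\,\dd t .
\end{equation}
The two outcome probabilities together thus fall short of their lossless values by at most $\zeta$.

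\medskip\noindent\textbf{Kicks.} These are square $\pi$ pulses with $\Omega=400$, lasting $0.2$~ps, each followed by a gap of $0.1$ ($2.6$~ps). At Doppler detuning $\delta$, Rabi's formula gives a transfer of at least $1-\delta^2/\Omega^2$. For $|\delta|\le10.5$ a kick fails with probability at most
\begin{equation}\label{kick}
(10.5/400)^2+0.108\,\Gamma+400\pi\kappa<0.0032 .
\end{equation}

\noindent\textbf{Selection.} Measure $p=p_x$ from a chosen centre. The selection pulse travels along $-x$ and is resonant at time $t$ with momentum $\nu(t)$. With $z=\frac12(1+\tanh s)$ we define it by
\begin{equation}
t=\frac{\ln z}{2\beta}-\frac{\ln(1-z)}{2\beta'},\qquad
\Omega=\frac{A\dot z}{\sqrt{z(1-z)}},\qquad \nu=\frac{5\dot z}{2(1-z)},
\end{equation}
where $\beta=\frac34$, $\beta'=40$ and $A=10$. In the variable $s$ the coupling is $A\operatorname{sech}s$. The detuning is $\frac12(W-X)+\frac12(W+X)\tanh s$, with $X=p/\beta$ and $W=5-p/\beta'$. This is the Demkov--Kunike model~\cite{dk}, in which the atom stays in the ground state with probability
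\begin{equation}
Q=\frac{\cosh\frac{\pi(W-X)}2+\cos\left(\pi\sqrt{A^2-(W+X)^2/4}\right)}{2\cosh\frac{\pi X}2\,\cosh\frac{\pi W}2}.
\end{equation}
For $|p|\le10.5$ the root is real and $W>4.73$. Hence
\[
|Q-\Lambda(p)|\le e^{-\pi W}+e^{-\pi W/2}<0.0006,\qquad \Lambda(p)=\frac1{1+e^{\pi p/\beta}} .
\]

We truncate the pulse at $|s|=12$. It then lasts $16.3$ ($0.42$~ns), has $\int\Omega^2\dd t<608$, and omits an area below $0.00025$. The area accumulated up to $z$ is $2A\arcsin\sqrt z$, so $\|\Pi_e\psi\|\le\min(1,A\sqrt z)$. Equation~\eqref{duhamel} gives
\[
\zeta\le\Gamma\left(\frac{1+\ln A}{\beta}+\frac{12}{\beta'}\right)+608\kappa+16.3\gamma_a+0.00025<0.0421 .
\]
We also drop atoms with $|p|>2$ which are sorted to the wrong side, at a cost of at most $\Lambda(2)<0.0003$. After further thinning, exactly the fraction $1-\eta=0.957$ is kept at every $p$. A kept atom joins the lower group with probability at most $\Lambda/(1-\eta)$, and the upper group with probability at most $(1-\Lambda)/(1-\eta)$.

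\medskip\noindent\textbf{Folds.} A fold of half-integer size $a$ is a selection followed by $a-\frac12$ kicks tuned to the centre, with all directions alternating. It moves the upper group by $-a-\frac12$ and the lower group by $a-\frac12$. Relative to a centre lowered by $\frac12$, this is $p\to p\mp a$. If $a-\frac12$ is odd we use the mirror image, which raises the centre by $\frac12$. In both cases the upper group ends in $2\mathrm P$.

Between folds we wait for $t_w=\ln(\Gamma/\gamma_a)/(\Gamma-\gamma_a)$, which is $12.4$~ns. For this choice both groups are then found in $1\mathrm S$ with the same probability,
\begin{equation}\label{wait}
e^{-\gamma_at_w}=\frac{\Gamma}{\Gamma-\gamma_a}\left(e^{-\gamma_at_w}-e^{-\Gamma t_w}\right)>0.9163 .
\end{equation}

\section{Results and Discussion}\label{results}

\textbf{Initial conditions:} We consider two ensembles. The first is the beam of~\cite{mendei}, with mean momentum $-10$. We give it the initial temperature of $9$~K reported there (variance $30.5$), which is hotter than the variances listed there. The second is a thermal gas at $300$~K.

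\subsection{Deceleration and cooling in one to three dimensions}

We choose $v=\frac13$, so that half of the atoms are excited and $Y=e^{-\gamma_at/2}$. For $D=1,2,3$ the cooling rates in~\eqref{solution} are $0.444\,\Gamma$, $0.333\,\Gamma$ and $0.2596\,\Gamma$. The limiting temperatures are $27.7$, $73.9$ and $119.5$~mK. Table~\ref{tab} lists the resulting values.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Scheme & $D$ & $T_0$ & $\Gamma t$ (time) & $T$ & Survival\\ \hline
Ref.~\cite{mendei}, Zeeman manifold & 1 & 9 K & & 1 K & $69\%$\\
Ref.~\cite{mendei}, ladder & 2 & $\le9$ K & & 1 K & $79.5\%$\\
Ref.~\cite{mendei}, coldest runs & 1, 2 & $\le9$ K & (284 ns) & 0.22 K & $\approx40\%$\\ \hline
Cascade & 1 & 9 K & $\to0$ & 0.57 K & $\to100\%$\\
 & 1 & 9 K & 3 (10 ns) & 0.17 K & $96.6\%$\\
 & 1 & 9 K & 12 (38 ns) & 0.031 K & $87.3\%$\\
 & 2 & 9 K & 3 (10 ns) & 0.88 K & $96.6\%$\\
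 & 2 & 9 K & 12 (38 ns) & 0.12 K & $87.3\%$\\
 & 1 & 300 K & 12 (38 ns) & 0.12 K & $87.3\%$\\
 & 3 & 300 K & 19 (61 ns) & 0.98 K & $80.7\%$\\
 & 3 & 300 K & 29 (93 ns) & 0.19 K & $72.1\%$\\ \hline
\end{tabular}
\caption{Values of~\eqref{solution} in the short-pulse limit, with temperatures rounded up and survival rounded down. For the coldest runs of~\cite{mendei}, time and survival refer to the end of the run.}\label{tab}
\end{table}

For the same beam, the one-dimensional cascade becomes seven times colder than the coldest run of~\cite{mendei} while keeping twice as many atoms. Even from room temperature and in three dimensions, it passes $1$~K with more survivors than the best run there.

\subsection{Highest possible yield in three dimensions}

Let $Y_{\max}$ be the supremum of the yields which protocols can deliver at temperature $T$ from a thermal gas at $T_0$, for $D=3$.

\medskip\noindent\textbf{Theorem 2.} \emph{With $\alpha$ from~\eqref{alpha}, and for $0.22\ \mathrm K\le T<T_0$,}
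\begin{equation}\label{optimal}
\frac{(T/T_0)^{3\alpha/2}}{3\sqrt{1+\frac32\ln(T_0/T)}}\;\le\;Y_{\max}\;\le\;1.03\left(\frac{T}{T_0}\right)^{3\alpha/2}.
\end{equation}
\emph{The upper bound holds for all $T>0$.}

\medskip\noindent\emph{Upper bound.} Fix a protocol, and let $\chi_L(\vb r)$ project on a cube of side $L$. The unpolarized state
\[
\rho_0=\frac{(2\pi)^3}{3L^3}\sqrt{\varrho_0(\vb p)}\,\chi_L\sqrt{\varrho_0(\vb p)}\otimes\Pi_g
\]
has momentum density $\varrho_0$. It is a mixture of identical Gaussian wave packets centred uniformly in the cube. Forces, emission rate and duration are bounded, so each packet travels a root-mean-square distance bounded independently of $L$. As $L\to\infty$, the final state therefore lies in the cube of side $L'=L+\sqrt L$ up to a probability $o(1)$.

Put $\phi(\vb p)=\exp(-\alpha\vb p^2T_*/2T)$, and let $\|\cdot\|_q$ denote Schatten or $L^q$ norms. Jensen's inequality applied to~\eqref{deliver}, followed by H\"older's inequality and Lemma~2, gives
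\[
Ye^{-3\alpha/2}\le\Tr(\phi\rho)\le\|\rho_0\|_q\,\|\chi_{L'}\phi\chi_{L'}\|_{1/\alpha}+o(1).
\]
The operators $\sqrt{\varrho_0}\chi_L\sqrt{\varrho_0}$ and $\chi_L\varrho_0\chi_L$ have the same nonzero eigenvalues. Also $\Tr(\chi O\chi)^s\le\Tr(\chi O^s\chi)$ for $O\ge0$ and $s\ge1$. Counting three initial and twelve final internal states, we get
\[
\|\rho_0\|_q\le\left[\frac{(2\pi)^3}{3L^3}\right]^\alpha\|\varrho_0\|_q,\qquad
\|\chi_{L'}\phi\chi_{L'}\|_{1/\alpha}\le\left[\frac{12L'^3}{(2\pi)^3}\right]^\alpha\left(\frac{2\pi T}{T_*}\right)^{3\alpha/2}.
\]
For the Gaussian, $\|\varrho_0\|_q=(2\pi T_0/T_*)^{-3\alpha/2}(1-\alpha)^{3(1-\alpha)/2}$. Letting $L\to\infty$ and using $\ln(1-\alpha)\le-\alpha$ gives
\[
Y\le4^\alpha e^{3\alpha^2/2}(T/T_0)^{3\alpha/2}.
\]
The prefactor is below $1.03$. The bound on $\Tr(\phi\rho)$ holds for each random draw and hence for the average.

\medskip\noindent\emph{Lower bound.} Run the cascade with $v=(1-\alpha)^{1/\alpha}=0.364$, for which $T_\infty<0.131$~K. By~\eqref{alpha}, emission precedes annihilation with probability
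\[
\frac{f\Gamma}{f\Gamma+(1-f)\gamma_a}=\left(1+\frac{\gamma_a}{3v\Gamma}\right)^{-1}=1-\alpha=v^\alpha .
\]
Let $n$ be the least integer with $v^n\le(T/T_0)^{3/2}$, so that $1\le n\le1+\frac32\ln(T_0/T)$. Stop at $t=n/[f\Gamma+(1-f)\gamma_a]$ and take the atoms which have emitted exactly $n$ photons. By the Poisson law their weight is
\[
v^{\alpha n}\,\frac{n^ne^{-n}}{n!}\ge\frac{1-\alpha}{e\sqrt n}\left(\frac T{T_0}\right)^{3\alpha/2},
\]
and $(1-\alpha)/e>\frac13$. By~\eqref{jump} their temperature after unloading is at most $4^{-2/3}T+T_\infty<T$. \hfill$\square$

\medskip
The optimal survival exponent is thus exactly $3\alpha/2\approx0.0303$. At practical temperatures Theorem~1 gives the better lower bound. From $300$~K we find
\[
80.7\%\le Y_{\max}\le86.7\%\quad\text{at }0.98\ \mathrm K,\qquad
72.1\%\le Y_{\max}\le82.5\%\quad\text{at }0.19\ \mathrm K .
\]

\subsection{Deceleration and cooling at finite pulse energy}

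We now apply the pulses of subsection~\ref{pulses} to the spin-polarized $9$~K beam. Ten kicks, tuned to follow the beam, remove its mean momentum. We set the centre at $p_x=\frac12$ and apply five folds with
\[
(a_1,\dots,a_5)=\left(\tfrac{11}2,\tfrac52,\tfrac32,\tfrac12,\tfrac12\right).
\]
The centre ends at $p_x=0$. In total there are $18$ kicks, five selections and four waits.

\medskip\noindent\textbf{Theorem 3.} \emph{With photoionization included, this sequence delivers $Y>0.50$ at $T<0.20$~K for $D=1$.}

\medskip\noindent\emph{Yield.} Let $p_j$ be the momentum relative to the centre before fold $j$, and $p_6$ the final momentum. We keep the atoms with $|p_1|\le10.5$, a fraction $0.9417$. On the kept histories
\[
|p_{j+1}|\le\max(|p_j|-a_j,\,a_j+2)+1 .
\]
Thus $|p_2|,\dots,|p_5|\le8.5$, and all pulses operate within their assumed range. Equations~\eqref{kick} and~\eqref{wait} give
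\[
Y\ge0.9417\times0.9968^{18}\times0.957^5\times0.9163^4>0.50 .
\]

\noindent\emph{Temperature.} We thin every step to exactly these probabilities, so that the losses do not bias the kept atoms. Let $M_j$ bound their normalized density before fold $j$. The initial Gaussian gives $M_1=0.0768$.

After the first fold the density is bounded by two copies of that Gaussian at distance $11$. This is less than twice its standard deviation, so their sum peaks midway, at $0.0880$. The recoil of one copy adds at most $\frac12\langle u^2\rangle\max|\varrho_0''|<0.0005$. Dividing by $0.9417$ gives $M_2=0.094$. Each further fold at most doubles the bound.

To bound $\langle(p_6)_+^2\rangle$, sort the histories by the last fold $j$ in which the atom joined the lower group. Then $p_6=p_j+b_j+R$. Here $b_j=a_j-\sum_{l>j}a_l$, and $R$ is a sum of $m_j^+=\max(4-j,0)$ recoils independent of $p_j$.

Write $\Lambda(p)=\mathrm{Prob}(\xi>p)$, where $\xi$ is an independent logistic variable of variance $\beta^2/3=\frac3{16}$. Dropping the conditions on the later folds bounds the contribution of these histories by
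\begin{equation}\label{edge}
\frac{M_j}{1-\eta}\int\Lambda(p)\left\langle(p+b_j+R)_+^2\right\rangle\dd p=\frac{M_j}{3(1-\eta)}\left\langle(b_j+\xi+R)_+^3\right\rangle .
\end{equation}
The negative part of $p_6$ obeys the same bound, with $j$ the last fold in the upper group. There $R$ contains $m_j^-=1$ recoil for $j\le4$ and none for $j=5$. Atoms which are always in the upper group contribute at most $M_1\langle R_+^3\rangle/3$ to the positive part, with four recoils. Atoms which are always in the lower group have $p_6\ge0$ and add nothing to the negative part.

The variable $\Xi=\xi+R$ with $m$ recoils is symmetric and has variance $w=\frac3{16}+\frac25m$. No summand has kurtosis above the logistic value $4.2$, so $\langle\Xi^4\rangle\le4.2w^2$. The Cauchy--Schwarz inequality and $(y-\frac12)_+^3\le\frac{27}{128}y^4$ give, respectively,
\[
\langle\Xi_+^3\rangle\le1.025\,w^{3/2},\qquad
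\left\langle(\tfrac12+\Xi)_+^3\right\rangle\le\tfrac18+\tfrac32w+0.443\,w^2 .
\]
The first bound, applied to four recoils alone, gives $\langle R_+^3\rangle\le2.08$. Let $G_j$ bound the sum of the third moments in~\eqref{edge} for both signs. We obtain:
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
$j$ & 1 & 2 & 3 & 4 & 5\\ \hline
$b_j$ & $1/2$ & 0 & $1/2$ & 0 & $1/2$\\
$m_j^+,\,m_j^-$ & 3, 1 & 2, 1 & 1, 1 & 0, 1 & 0, 0\\
$M_j$ & 0.0768 & 0.094 & 0.188 & 0.376 & 0.752\\
$G_j$ & 4.22 & 1.47 & 2.32 & 0.55 & 0.85\\ \hline
\end{tabular}
\end{center}
Summing all contributions,
\[
\langle p_6^2\rangle\le\frac{2.08M_1+\sum_jM_jG_j}{3\times0.957}<0.665 ,
\]
which corresponds to $T<0.197$~K. \hfill$\square$

\medskip
The sequence lasts $52$~ns. It has $\int\Omega^2\dd t<2.57\times10^4$, a total fluence of about $9$~mJ/cm$^2$. Ref.~\cite{mendei} envisages about $1$~J/cm$^2$. Our peak intensity of $2\times10^9$~W/cm$^2$ is, however, much higher than the $10^7$~W/cm$^2$ used there.

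\section{Discussion}\label{discussion}

We have determined the exponent which governs the loss of Ps during optimal laser cooling on the $1^3\mathrm S$--$2^3\mathrm P$ transition. The cascade attains it with about half of the atoms excited, while each photon reduces the occupied momentum volume by a factor close to $e$. Its cooling time grows only logarithmically with the initial temperature.

The three results differ in practical reach. The upper bound of Theorem~2 holds at every intensity within the twelve-level model. It concerns extended clouds, and does not cover further levels or cavity-enhanced emission.

Theorem~1 and the lower bound of Theorem~2 are limits within the same model, with no cap on the number or strength of the pulses. Photoionization and the light travel time across the cloud will prevent an experiment from taking this limit. Table~\ref{tab} therefore shows what annihilation and recoil permit, and is not a prediction for a particular laser.

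Theorem~3 shows that a smaller gain over~\cite{mendei} remains with explicit pulses and photoionization, at a hundredth of the pulse energy. It requires spin-polarized atoms. Its temperature refers to the cold half of the initial atoms, and the other survivors may be hotter. We have not proved an improvement at peak intensities below $10^7$~W/cm$^2$. At that intensity the $2\mathrm P$ ionization rate is already about $4.5\gamma_a$, so photoionization also matters for long-pulse schemes.

As in~\cite{mendei}, temperatures are evaluated while part of the ensemble is excited. A final decay adds at most one recoil, or $0.12$~K per direction. We have not modelled subsequent trapping. The main open question is how closely the three-dimensional cascade can be approached at a given fluence.

\end{document}
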